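# QUANTUM DILATON GRAVITY WITH AN ARBITRARY POTENTIAL IN THE LIGHT-CONE GAUGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-cone quantization of two-dimensional gravity rests on an $SL(2,R)$ current algebra. In dilaton gravity, current algebras have been found for models that reduce to free and Liouville fields. We show that the $SL(2,R)$ algebra exists for every non-vanishing potential, including that of the original CGHS model with back-reaction. The gauge must be imposed on the metric in which the potential is constant. For $N\ge25$ matter fields we quantize the metric and the dilaton together, and obtain the current algebra and a nilpotent BRST charge at finite $N$. The level is the KPZ level of the massless matter alone. For the CGHS model we also prove that no other Weyl frame has this symmetry and that there are no further local chiral currents.

## 1. Introduction

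Two dimensions offer one of the few settings in which the metric can be quantized without recourse to perturbation theory. Polyakov [1] found that in the light-cone gauge the metric of induced gravity is a quadratic polynomial in $x^-$, whose coefficients generate an $SL(2,R)$ current algebra. Knizhnik, Polyakov and Zamolodchikov (KPZ) [2] fixed the level by cancelling the total central charge. Their results were later recovered in conformal gauge [3].

Black holes enter once a dilaton is added, as in the model of Callan, Giddings, Harvey and Strominger (CGHS) [4]. Its semi-classical equations describe evaporation with back-reaction. They become solvable after suitable changes to the action [5], but the original equations have mostly been studied numerically [6].

Shen [7] proposed quantizing the CGHS model in the manner of KPZ. He assumed that the $SL(2,R)$ symmetry survives and wrote the anomaly condition as
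$$
c_\phi+N-28+\frac{3k}{k+2}-6k=0, \tag{1.1}
$$
where $k$ is the level. The dilaton was left unquantized, with the tentative value $c_\phi=1$. He noticed that the black-hole metric is not quadratic in $x^-$, and suggested turning to the metric $e^{-2\phi}g$. He also asked whether there is a larger $W$ symmetry, and whether the light-cone and conformal gauges are equivalent.

The closest results are those of Miković [8] and Uchino [9]. They obtained $SL(2,R)\times U(1)$ currents, or in a degenerate case those of the centrally extended Poincaré algebra. In their models the reduced potential defined in Section 2 is a single exponential, which is not true of the semi-classical CGHS model. General potentials have been treated by a path integral in which matter enters perturbatively [10], and by non-local canonical transformations of the classical theory [11]. Neither approach is based on a current algebra.

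In this paper we remove the restriction on the potential. Section 2 sets up the equations. In Section 3 we construct the $SL(2,R)$ currents for any number of dilatons with arbitrary couplings, and reduce the CGHS back-reaction problem to one scalar equation. In Section 4 we show that for the CGHS model these are the only currents, and that they are absent in the gauge used in [7]. In Section 5 we quantize the metric and the dilaton at finite $N$, derive (1.1) with $c_\phi=0$, and prove equivalence with conformal gauge.

Several tools are taken from earlier work. Writing the quantum potential as a $(1,1)$ operator of free fields goes back to [5,12], and the equal-time method to Curtright and Thorn [13]. The variables of Section 2 are those used for induced gravity in [14]. The construction of $sl(2)$ currents from a Virasoro algebra is due to Semikhatov [15], who used it to relate the two gauges for conformal matter.

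## 2. Equations of Motion

Consider $n$ dilatons $\phi^a$ and $N$ massless scalars $f_i$, with the action
$$
S=\frac1{2\pi}\int d^2x\sqrt{-g}\Big[F R+G_{ab}\nabla\phi^a\!\cdot\!\nabla\phi^b+4V-\frac\kappa4R\,\Box^{-1}R-\frac12\sum_i(\nabla f_i)^2\Big]. \tag{2.1}
$$
Here $\kappa\neq0$, and $F,G_{ab},V$ are arbitrary smooth functions of $\phi$. Some of the $\phi^a$ may equally well be massive matter fields. We work in a region where $V\ne0$ and take $V/\kappa>0$. For the other sign, the coordinate $x^-$ below runs backwards and $\ln W$ is to be read as $\ln|W|$.

The CGHS model has $n=1$ and
$$
F=e^{-2\phi}+m\phi,\qquad G=4e^{-2\phi}-m,\qquad V=\lambda^2e^{-2\phi},\qquad \kappa=\frac N{12}-m>0. \tag{2.2}
$$
The original model is $m=0$. A positive $m$ adds the anomaly of a ghost system of central charge $-12m$ coupled to $e^{-2\phi}g$, as in [16,7].

In conformal coordinates, $ds^2=-e^{2\rho}d\sigma^+d\sigma^-$, put
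$$
\chi=\rho+\frac F\kappa,\qquad K_{ab}=\frac{\partial_aF\,\partial_bF}{\kappa^2}-\frac{G_{ab}}\kappa,\qquad W=\frac V\kappa e^{-2F/\kappa}. \tag{2.3}
$$
We call $W$ the reduced potential, and assume that $K_{ab}$ is non-degenerate in the region considered. Apart from the free matter term, the action is $\frac\kappa\pi\int d\sigma^+d\sigma^-\mathcal L_0$, with
$$
\mathcal L_0=-\chi_+\chi_-+K_{ab}\phi^a_+\phi^b_-+e^{2\chi}W. \tag{2.4}
$$
Subscripts $\pm$ on a scalar denote derivatives with respect to $\sigma^\pm$. We reserve $\partial_\pm$ for derivatives with respect to the light-cone coordinates $x^\pm$.

The light-cone gauge may be imposed on any metric $e^{2\omega(\phi)}g$:
$$
e^{2\omega}ds^2=-dx^+(dx^-+h\,dx^+),\qquad D\equiv\partial_+-h\,\partial_-. \tag{2.5}
$$
Take $\sigma^+=x^+$, choose $\sigma^-$ with $D\sigma^-=0$, and regard $x^-=\gamma(\sigma)$ as a field. For any scalar $A$ one has $A_+=DA$ and $A_-=\gamma_-\partial_-A$. The gauge condition becomes
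$$
h=-\gamma_+,\qquad \gamma_-=e^{2\chi}w,\qquad w\equiv e^{2\omega-2F/\kappa}. \tag{2.6}
$$
Enforcing the second relation with a multiplier $\mu$ gives a local form of the light-cone action,
$$
\mathcal L=\mathcal L_0+\mu\,(e^{2\chi}w-\gamma_-). \tag{2.7}
$$
With $Z=W+\mu w$, the field equations are (2.6) and
$$
\begin{gathered}
\mu_-=0,\qquad \chi_{+-}=-e^{2\chi}Z,\\
(K_{ab}\phi^b_-)_++(K_{ab}\phi^b_+)_--\partial_aK_{bc}\,\phi^b_+\phi^c_-=e^{2\chi}\partial_aZ.
\end{gathered} \tag{2.8}
$$
Contracting the last equation with $\phi^a_+$ gives
$$
(K_{ab}\phi^a_+\phi^b_+)_-=e^{2\chi}\,\phi^a_+\partial_aZ. \tag{2.9}
$$
It follows that $\mathcal T_-=0$, where
$$
\mathcal T=-\chi_+^2+\chi_{++}+K_{ab}\phi^a_+\phi^b_++\mu_+\gamma. \tag{2.10}
$$

The currents $\mu$ and $\mathcal T$ generate the residual symmetries of the gauge, namely the shifts $x^-\to x^-+\xi(x^+)$ and the reparametrizations of $x^+$. The two equations lost in fixing the gauge are the constraints
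$$
\mu=0,\qquad \mathcal T=t_+(x^+)-\frac1{2\kappa}\sum_i(f_{i+})^2, \tag{2.11}
$$
where $t_+$ specifies the state, as in [4].

The equation of motion of $h$ is the $--$ constraint of conformal gauge, and (2.8) contains its $\sigma^+$ derivative. Because of its term $\chi_{--}$, this constraint transforms with a Schwarzian. It can therefore be met locally by the choice of $\sigma^-$, and places no further restriction on $h$ and $\phi$.

## 3. Semi-Classical Analysis

We now impose the gauge on the metric $(V/\kappa)g$, so that $w=W$. For the CGHS model this is a constant multiple of $e^{-2\phi}g$. Define $Y(\phi)=-\frac12\ln W$. By (2.6), $\chi=\frac12\ln\gamma_-+Y$, and hence
$$
\chi_+=DY-\tfrac12\partial_-h. \tag{3.1}
$$

Put $J^-=1+\mu$. The constraint sets $J^-=1$, and we work where $J^->0$. Dividing the $\chi$ equation by $\gamma_-$ gives $\partial_-\chi_+=-J^-$. Thus
$$
J^-=\tfrac12\partial_-^2h-\partial_-DY,\qquad J^0=DY-\tfrac12\partial_-h+x^-J^- \tag{3.2}
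$$
depend on $x^+$ alone. Dividing (2.9) by $\gamma_-$ gives
$$
\partial_-(K_{ab}D\phi^aD\phi^b)=-2J^-DY .
$$
The $x^-$ derivative of $h+K_{ab}D\phi^aD\phi^b/J^-$ is therefore $-2\chi_+=-2J^0+2x^-J^-$. Integrating, we find
$$
\boxed{\;h+\frac{K_{ab}\,D\phi^aD\phi^b}{J^-}=J^+(x^+)-2x^-J^0(x^+)+(x^-)^2J^-(x^+).\;} \tag{3.3}
$$
This defines a third local chiral current $J^+$. It is Polyakov's expansion, with the metric corrected by a dilaton term, and it holds for every $F$, $G_{ab}$ and $V$.

Substituting $\chi_+=J^0-J^-\gamma$ and $\gamma_+=-h$ in (2.10), and using (3.3), gives
$$
\mathcal T=J^-J^+-(J^0)^2+\partial_+J^0. \tag{3.4}
$$
This is the twisted Sugawara form of [2]. No separate dilaton term is left over.

To find the algebra of the currents, introduce
$$
\ell=\ln J^-,\qquad \psi=\chi+\tfrac12\ell,\qquad P=J^-\gamma+\psi_+-\tfrac14\ell_+. \tag{3.5}
$$
This change of fields is local and has a local inverse. Up to total derivatives,
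$$
-\chi_+\chi_-=-\psi_+\psi_-+\ell_-(\psi_+-\tfrac14\ell_+),\qquad -\mu\gamma_-=\ell_-J^-\gamma .
$$
The Lagrangian (2.7) thus separates:
$$
\mathcal L=-\psi_+\psi_-+K_{ab}\phi^a_+\phi^b_-+e^{2\psi}W+P\,\ell_-. \tag{3.6}
$$
The light-cone theory is the interacting conformal-gauge theory together with one free chiral pair $(\ell,P)$.

Let $\theta=-\psi_+^2+\psi_{++}+K_{ab}\phi^a_+\phi^b_+$, and let a prime denote the derivative of a chiral field. Then (2.10) reads $\mathcal T=\theta+\ell'P-\frac12\ell''$. Comparison with (3.4) gives
$$
J^-=e^\ell,\qquad J^0=P-\tfrac14\ell',\qquad J^+=e^{-\ell}(\theta+\nu^2-\nu'),\qquad \nu\equiv P+\tfrac14\ell'. \tag{3.7}
$$

Write $\sigma^\pm=\tau\pm\sigma$ and $\alpha=\pi/\kappa$. At equal times, (3.6) gives $\{\ell(\sigma),P(\sigma')\}=\alpha\,\delta(\sigma-\sigma')$. The field $\theta$ commutes with $\ell$ and $P$. It is the Noether current of $\delta\psi=\xi\psi_++\frac12\xi'$, $\delta\phi=\xi\phi_+$, so
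$$
\Big\{\theta,\int\xi\theta\Big\}=\alpha\big(\xi\theta'+2\xi'\theta+\tfrac12\xi'''\big).
$$

We also have $\{\nu,\nu\}=-\{J^0,J^0\}=\frac12\alpha\delta'$ and $\{J^0,\nu\}=0$. Consequently $\nu^2-\nu'$ obeys the same bracket as $\theta$, with the opposite sign of $\xi'''$. The sum $B=\theta+\nu^2-\nu'$ commutes with $J^0$ and satisfies
$$
\Big\{B,\int\xi B\Big\}=\alpha(\xi B'+2\xi'B),\qquad \Big\{\ell,\int\xi B\Big\}=\alpha(2\xi\nu+\xi'). \tag{3.8}
$$

In $\{\int\xi J^+,\int\zeta J^+\}$, the first of these relations contributes $\alpha\int Be^{-2\ell}(\xi\zeta'-\xi'\zeta)$. The second contributes the same amount with the opposite sign. The second also gives $\{J^-,\int\xi J^+\}=\alpha(\xi'+2\xi J^0)$. The non-vanishing brackets are therefore
$$
\{J^0,J^\pm\}=\pm\alpha J^\pm\delta,\qquad \{J^0,J^0\}=-\tfrac12\alpha\,\delta',\qquad \{J^-,J^+\}=\alpha(2J^0\delta+\delta'), \tag{3.9}
$$
where the arguments of $\delta$ and $\delta'$ are $\sigma-\sigma'$. This is the $SL(2,R)$ current algebra at level $2\kappa$.

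The currents also simplify the back-reaction problem. Take one dilaton with $K>0$, define $\Omega$ by $d\Omega^2=K\,d\phi^2$, and regard $W$ as a function of $\Omega$. Impose $J^-=1$, and shift $x^-$ so that $J^0=0$. Then $J^+=\mathcal T$ is fixed by the incoming flux through (2.11). With $y=D\Omega$, the equations become
$$
h=J^++(x^-)^2-y^2,\qquad \partial_-y=\frac{W'}{2W},\qquad D\Omega=y. \tag{3.10}
$$
Conversely, (3.10) and (3.1) imply $\chi_+=-x^-$, and with it (2.8) and (2.11). The metric has been eliminated algebraically.

For the original CGHS model let $z=(1-\kappa e^{2\phi})^{1/2}$, and let $\Omega$ increase with $e^{-2\phi}$. Then $W'/2W=-\frac12(z+z^{-1})$ and $dz/d\Omega=(1-z^2)^2/2z^2$. Applying $D$ to the second equation of (3.10) leaves the single equation
$$
\partial_+\partial_-y-\big[J^++(x^-)^2-y^2\big]\partial_-^2y=\frac{(1-z^2)^3}{4z^4}\,y,\qquad z=-\partial_-y-\sqrt{(\partial_-y)^2-1}. \tag{3.11}
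$$
As a check, the linear dilaton vacuum solves (3.11), with $J^+=0$ and $y^2=(x^-)^2+\lambda x^-$.

## 4. Uniqueness of the Currents

We next ask whether the choice of metric was necessary, and whether further currents exist. Take one dilaton, with $K\,d\phi^2=s\,d\Omega^2$ and $s=\pm1$. A *local chiral current* is a smooth function of $x^\pm$ and of finitely many derivatives of $h$ and $\phi$, defined for $\mu$ near zero, which is independent of $x^-$ on all solutions of (2.8).

Call $W$ *generic* if $W,W',W'',\dots$ are linearly independent, that is, if $W$ solves no linear differential equation with constant coefficients.

The models (2.2) are generic. With $\Phi=e^{-2\phi}$,
$$
\kappa^2K=4\Phi^2-4(\kappa+m)\Phi+m(\kappa+m),\qquad \kappa\frac{d\ln W}{d\phi}=4\Phi-2(\kappa+m).
$$
The function $K$ has a simple zero at $2\Phi_c=\kappa+m+\sqrt{\kappa(\kappa+m)}$, and $dW/d\phi\ne0$ there. On the weak-coupling side $W$ is analytic in $\Omega$, and $W-W_c$ behaves as $|\Omega-\Omega_c|^{2/3}$. Solutions of constant-coefficient equations are entire, so $W$ is not one of them on any interval.

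For generic $W$ we will prove three statements.

**(i)** In the gauge of Section 3, every local chiral current is a function of $x^+$, the $J^a$ and their derivatives.

**(ii)** In that gauge, a local chiral current that commutes with any $SL(2,R)$ algebra of local chiral currents of non-zero level is independent of the fields.

**(iii)** Suppose the gauge is imposed on $e^{2\omega}g$, and some local chiral current changes by $(\mu+{\rm const})\,\xi$ under $x^-\to x^-+\xi(x^+)$. Then $e^{2\omega}$ is a constant multiple of $V$.

The hypothesis of (iii) is the bracket of $J^0$ with the generator $J^-$ of the shifts, so any algebra of the KPZ type satisfies it.

We use the method of characteristic integrals, familiar from the study of Klein–Gordon equations [17]. Let $A_j$ denote the $j$th $\sigma^+$ derivative of $A$. On solutions, the independent data at a point are $\chi$, $\Omega$, their pure $\sigma^+$ and pure $\sigma^-$ derivatives, and the $\gamma_j$ and $\mu_j$.

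Suppose that a chiral current $I$ contains $\sigma^-$ derivatives of $\chi$ or $\Omega$ up to order $r\ge0$. Then $I_-$ is linear in those of order $r+1$, and nothing can cancel them. Hence $I$ depends only on $x^+$, $\gamma_j$, $\mu_j$, and on $\chi_j,\Omega_j$ with $j\ge1$. In particular it does not depend on $\Omega$ itself.

For (i), pass to the fields (3.5), and trade $\psi_2,\psi_3,\dots$ for $\theta,\theta',\dots$. Since $\ell$, $P$ and $\theta$ are chiral,
$$
0=I_-=-e^{2\psi}W\frac{\partial I}{\partial\psi_1}+\frac s2\sum_{j=1}^r(e^{2\psi}W')_{j-1}\frac{\partial I}{\partial\Omega_j}. \tag{4.1}
$$
This is a linear relation among $W,\dots,W^{(r)}$ with coefficients independent of $\Omega$. The coefficient of $W^{(r)}$ is proportional to $\Omega_1^{r-1}\partial I/\partial\Omega_r$, and it must vanish. Descending in $r$ removes all the $\Omega_j$, and the coefficient of $W$ then removes $\psi_1$. What remains is a function of $\ell,P,\theta$ and their derivatives, and (3.7) gives (i).

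For (ii), let $\tilde J^a$ be such an algebra, and let $I$ be a field-dependent current commuting with it. Consider the derivatives of $\tilde J^a$ and of $I$ of order less than $r$. The transformations generated by the $\tilde J^a$ move the first $3r$ of these quantities independently, because of the $\delta'$ term, and leave the last $r$ fixed. The last $r$ are independent of one another, since each contains a new highest derivative.

We thus have $4r$ independent functions. By (i) they depend on at most $3r+r_0$ variables, with $r_0$ fixed. This is impossible for large $r$.

For (iii), the current has the form $I=(\mu+{\rm const})\gamma+I_0$, with $I_0$ independent of all the $\gamma_j$. Evaluate $I_-=0$ at a point where all $\sigma^+$ derivatives of $\chi,\Omega,\mu$ vanish:
$$
(\mu+{\rm const})\,w=Z\,\frac{\partial I_0}{\partial\chi_1}-\frac s2Z'\,\frac{\partial I_0}{\partial\Omega_1}.
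$$
Choose two distinct values $\mu_{(1)},\mu_{(2)}$ at which the left side is non-zero. Then
$$
w=B_iZ_i+C_iZ_i',\qquad Z_i=W+\mu_{(i)}w\qquad(i=1,2), \tag{4.2}
$$
with constants $B_i,C_i$.

The first relation expresses $W$ through $Z_1$ and $Z_1'$, so $Z_1$ is generic. Insert $Z_2=Z_1+(\mu_{(2)}-\mu_{(1)})w$ in the second relation. The coefficient of $Z_1''$ gives $C_1C_2=0$. Hence $w=B_i(W+\mu_{(i)}w)$ for one value of $i$. So $w$ is proportional to $W$, which proves (iii).

For the CGHS model, (iii) shows that the algebra assumed in [7] does not exist in the light-cone gauge of $g$ itself, while Section 3 supplies it in the gauge of $e^{-2\phi}g$. Statement (i) excludes a local $W$ symmetry. Statement (ii) leaves no candidate for a separate dilaton stress tensor.

## 5. Exact Quantum Treatment

We now quantize all the fields of (3.6). Assume that $N\ge25$ and that $K_{ab}$ is flat, which is automatic for one dilaton. Choose coordinates $\Omega^a$ in which $K_{ab}={\rm diag}(\pm1)$, and set
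$$
\kappa=\frac{N+n-25}{12}>0. \tag{5.1}
$$
The shift from $N/12$ accounts for the quantum metric, dilatons and ghosts. The semi-classical theory is the limit $N\to\infty$ at fixed $W$. For the CGHS model this is the usual limit at fixed $Ne^{2\phi}$.

We work on the line $\tau=0$. An operator is specified by its normal-ordered symbol, that is, by its matrix elements between coherent states built on smooth Cauchy data. Products are given by Wick's theorem. With $p=-2\kappa P$, the contractions are
$$
\langle\psi\psi\rangle=\frac{\Delta}{4\kappa},\qquad \langle\Omega^a\Omega^b\rangle=-\frac{K^{ab}\Delta}{4\kappa},\qquad \langle p(\sigma)\ell(\sigma')\rangle=\frac1{\sigma-\sigma'-i0}, \tag{5.2}
$$
where $\Delta=\ln[-(\sigma^+-\sigma'^+-i0)(\sigma^--\sigma'^--i0)]$. At equal times, $\Delta=\ln(\sigma-\sigma')^2$.

The free stress tensor
$$
T_0=-2\kappa:\!\big(-\psi_+^2+K_{ab}\Omega^a_+\Omega^b_++\partial_\sigma\psi_+\big)\!:
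$$
and its right-moving partner $\bar T_0$ generate commuting Virasoro algebras, with central charge
$$
C=1+n-12\kappa=26-N. \tag{5.3}
$$
Under each of them, $:\!e^{a\psi+iq_a\Omega^a}\!:$ has weight $\frac a2+\frac{a^2+q^2}{8\kappa}$, where $q^2=K^{ab}q_aq_b$.

Fix any compact set of dilaton values in the region considered. Extend $W$ from it to a smooth function of compact support, with Fourier transform $\hat W$. We take as the quantum potential
$$
U=\int_{|q|^2\le\kappa}d^nq\;\hat W(q)\,e^{a(q)\psi+iq_a\Omega^a},\qquad a(q)=-2\kappa+\sqrt{4\kappa^2+8\kappa-q^2}, \tag{5.4}
$$
where $|q|$ is the Euclidean norm.

Every exponential in (5.4) has weight $(1,1)$. On the range of integration we have $0<a\le\frac94$ and $a-2=-(a^2+q^2)/4\kappa$. Since $\hat W$ decreases rapidly,
$$
U=e^{2\psi}W(\Omega)+O(1/N)
$$
uniformly on compact sets, together with all derivatives. The theory therefore has the required semi-classical limit.

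The bound on $|q|$ is what makes the construction work at finite $N$. At equal times, the product of two of the exponentials is their normal product times
$$
|\sigma-\sigma'|^{(aa'+q\cdot q')/2\kappa}. \tag{5.5}
$$
The exponent is at least $-\frac12$, so this factor is integrable, and it is symmetric. Put $\mathcal U=2\kappa:\!U\!:$, and write $A[\xi]=\frac1{2\pi i}\int\xi A\,d\sigma$ for a test function $\xi$. The product $\mathcal U[\xi]\,\mathcal U[\zeta]$ converges absolutely, and
$$
\big[\mathcal U[\xi],\mathcal U[\zeta]\big]=0. \tag{5.6}
$$
Products of $\mathcal U$ with $T_0$ or $\bar T_0$ involve only the usual poles acting on test functions. Since $\mathcal U$ has weight $(1,1)$, they give
$$
\big[T_0[\xi],\mathcal U\big]=\xi\,\mathcal U_++\xi'\mathcal U,\qquad \big[\bar T_0[\xi],\mathcal U\big]=\xi\,\mathcal U_--\xi'\mathcal U. \tag{5.7}
$$

Classically $\psi_{++}=\partial_\sigma\psi_+-e^{2\psi}W$. The quantum version of $-2\kappa\theta$ and its partner are therefore
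$$
T=T_0+\mathcal U,\qquad \bar T=\bar T_0+\mathcal U. \tag{5.8}
$$
We compute their commutators as in [13]. In $[T[\xi],T[\zeta]]$ the terms containing $\mathcal U_+$ cancel, and $\mathcal U[\xi'\zeta-\xi\zeta']$ remains. Thus
$$
\big[T[\xi],T[\zeta]\big]=T[\xi'\zeta-\xi\zeta']+\frac C{24\pi i}\int\zeta\,\xi'''\,d\sigma. \tag{5.9}
$$
The same holds for $\bar T$, with the sign of the right side reversed. Using $\mathcal U_+-\mathcal U_-=\partial_\sigma\mathcal U$, we also find
$$
\big[T[\xi],\bar T[\zeta]\big]=\frac1{2\pi i}\int\partial_\sigma(\xi\zeta\,\mathcal U)\,d\sigma=0. \tag{5.10}
$$
No expansion in $1/N$ or in the potential has been made.

To quantize (3.7) we use the following result of Semikhatov [15], in the form given by Adamović [18]. Let $T$ be a Virasoro field commuting with $\ell$ and $p$, of central charge
$$
C=1-\frac{6(k+1)^2}{k+2}. \tag{5.11}
$$
With $v=p-\frac k4\ell'$, define
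$$
j^-=e^\ell,\qquad j^0=p+\tfrac k4\ell',\qquad j^+=\;:\!\big[(k+2)T-v^2-(k+1)v'\big]e^{-\ell}\!:. \tag{5.12}
$$
Then these fields generate the $sl(2)$ current algebra of level $k$. With $u=\sigma-\sigma'-i0$, their only singular products are
$$
j^0j^\pm\sim\mp\frac{j^\pm}u,\qquad j^0j^0\sim\frac k{2u^2},\qquad j^-j^+\sim\frac k{u^2}+\frac{2j^0}u. \tag{5.13}
$$

The currents are at most linear in $T$, and its coefficient $e^{-\ell}$ has no self-contraction. Their commutators therefore involve $T$ only linearly or through (5.9). The result thus applies to the interacting operator (5.8).

The currents are chiral, because they commute with the generator $\bar T$ of $\sigma^-$ translations, by (5.10). Combining (5.3) with (5.11), and taking the root that grows with $N$, gives
$$
\boxed{\;k+2=\frac{N-13+\sqrt{(N-1)(N-25)}}{12}.\;} \tag{5.14}
$$
For $N\ge25$ the level is real and the currents are Hermitian. As $N\to\infty$, $k/2\kappa\to1$, and $(j^-,\,-j^0/k,\,-j^+/k^2)$ reduce to the currents $(J^-,J^0,J^+)$ of (3.7).

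It remains to identify the stress tensor. Wick's theorem gives
$$
j^-(\sigma)j^+(\sigma')=\;:\!e^{\ell(\sigma)-\ell(\sigma')}\Big[(k+2)T-v^2-(k+1)v'+\frac{2v}u+\frac k{u^2}\Big]\!:,
$$
with the square bracket evaluated at $\sigma'$. The term of order $u^0$ is
$$
(j^-j^+)=(k+2)T-v^2-(k+1)v'+2v\ell'+\tfrac k2(\ell'^2+\ell'').
$$
The Sugawara tensor is $T_{\rm Sug}=[(j^0j^0)+(j^-j^+)-\partial j^0]/(k+2)$. Using $(j^0)^2-v^2=kp\ell'$, we obtain
$$
T_{\rm Sug}+\partial j^0=T+:\!p\ell'\!:+\tfrac k2\ell''. \tag{5.15}
$$

The right side is the stress tensor of the entire metric–dilaton system, the quantum version of $-2\kappa\mathcal T$. Its central charge is $C+2=28-N$, and that of the left side is $\frac{3k}{k+2}-6k$. This is (1.1) with
$$
c_\phi=0.
$$
The dilaton is fully quantized, but its stress tensor is contained in $j^+$. At large $N$ the level is $k=(N-25)/6+O(1/N)$, in place of the value $(N-24)/6$ suggested in [7]. It is independent of the potential and of the number of dilatons.

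Finally we impose the constraints. The right-moving constraint is the sum of $\bar T$ and the matter stress tensor. It has central charge 26, and its BRST charge is that of conformal gauge.

For the left-moving constraints (2.11), write $J^-=1$ as $\ell=0$. Introduce ghosts $(b,c)$ of weights $(2,-1)$ and $(\eta,\epsilon)$ of weights $(0,1)$, with $bc\sim\eta\epsilon\sim1/u$. Let $T_M$ be the matter stress tensor, and let $\oint$ stand for $\frac1{2\pi i}\int d\sigma$. By (5.15), the BRST charge is $Q=Q_c+Q_S+Q_0$, where
$$
\begin{gathered}
Q_c=\oint\big[c\,(T+T_M)+:\!bcc'\!:\big],\qquad Q_S=\oint c\,\mathcal S,\qquad Q_0=\oint\epsilon\,\ell,\\
\mathcal S=\;:\!p\ell'\!:+\tfrac k2\ell''-:\!\epsilon\eta'\!:.
\end{gathered} \tag{5.16}
$$
Here $Q_c$ is the charge of conformal gauge. It is nilpotent by (5.3) and (5.9).

We decouple the extra fields by a quartet argument, as is done for conformal matter in [19]. Let $\mathcal G=p\eta'+\frac k2\eta''$. Then $\{Q_0,\mathcal G\}=\mathcal S$. Moreover $\mathcal G$ is a primary of weight 2 under $\mathcal S$, because the third-order poles $\mp k\eta'/u^3$ from its two terms cancel.

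With $\mathcal R=\oint c\,\mathcal G$ and $X=\oint cc'\mathcal G$, it follows that
$$
[\mathcal R,Q_0]=Q_S,\qquad [\mathcal R,Q_c]=-X,\qquad [\mathcal R,Q_S]=2X,\qquad [\mathcal R,X]=0 .
$$
Hence
$$
Q=e^{\mathcal R}\,(Q_c+Q_0)\,e^{-\mathcal R}. \tag{5.17}
$$
The charges $Q_c$ and $Q_0$ act on different fields and are both nilpotent, so $Q^2=0$.

The charge $Q_0$ maps $\eta$ to $\ell$ and $p$ to $-\epsilon$. Its cohomology on power series in these fields consists of the constants. The light-cone and conformal gauges thus have the same BRST cohomology, in whichever representation of $T$ and $\bar T$ one computes it.

## 6. Conclusions

We have shown that Polyakov's symmetry does not require the fields coupled to gravity to be conformal, or the model to be solvable. It holds for any non-vanishing potential, in the form (3.3), once the gauge is imposed on the metric in which that potential is constant. For the CGHS model this choice is forced, and there are no further local chiral currents. For $N\ge25$ the algebra survives quantization of both the metric and the dilaton, with the level (5.14), and the resulting constraints are equivalent to those of conformal gauge.

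The quantum results concern the algebra of currents and constraints, for which only products of two generators are needed. We have not constructed a positive physical Hilbert space or an $S$-matrix. The potential (5.4) matches the semi-classical theory on a compact range of the dilaton, which must avoid the strong-coupling line $K=0$. It is also one choice among many that differ at order $1/N$, as anticipated in [12], although the level is the same for every choice of the form (5.4).

The current algebra does not by itself solve the dynamics, which at large $N$ is contained in (3.11). It would be interesting to study the end of evaporation in that form, and to extend Section 5 to a curved $K_{ab}$, which arises when matter couples to the dilaton.
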